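\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\ann{\operatorname{ann}}
\def\sann{\operatorname{\underline{ann}}}
\def\hann{\operatorname{hann}}
\def\Ass{\operatorname{Ass}}
\def\cm{\operatorname{CM}}
\def\cok{\operatorname{Coker}}
\def\ker{\operatorname{Ker}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{\mathbf{R}Hom}}
\def\lend{\operatorname{\underline{End}}}
\def\height{\operatorname{ht}}
\def\h{\operatorname{H}}
\def\mod{\operatorname{mod}}
\def\ng{\operatorname{NG}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
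\def\lten{\otimes^{\mathbf L}}
\def\D{\mathsf{D}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\s{\mathfrak{s}}
\def\ct{\mathfrak{t}}
\def\syz{\Omega}

\begin{document}
\title[Canonical traces and annihilators of Ext]{Canonical traces, annihilators of Ext, and non-Gorenstein loci of positive dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dao, Kobayashi and Takahashi proved that $\tr\omega=\ann\Ext_R^{d+1}(\Tr\omega,R)$ for a $d$-dimensional Cohen--Macaulay local ring which is Gorenstein on the punctured spectrum.
We extend this formula to all local rings with a dualizing complex.
If the non-Gorenstein locus has dimension $e$, the Ext module is replaced by a complex with $e+1$ cohomology modules.
The common annihilator of these modules has its $(e+1)$-st power in the trace ideal, and this exponent is optimal for all $d$ and $e$.
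Two questions of Dao, Kobayashi and Takahashi are answered in the negative, and the rings for which the proposed equalities hold are characterized.
We also show that their nearly Gorenstein version of the Tachikawa conjecture fails by an arbitrarily large margin in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m)$ be a $d$-dimensional Cohen--Macaulay local ring with a canonical module $\omega$.
The trace ideal $\tr\omega$ is generated by the values of the homomorphisms $\omega\to R$.
It defines the non-Gorenstein locus $\ng(R)$, and $R$ is called \textit{nearly Gorenstein} when $\m\subseteq\tr\omega$ \cite{HHS}.

Dao, Kobayashi and Takahashi \cite[Theorems 1.1 and 2.3]{DKT} proved that
$$\tr\omega=\ann\Ext^{>0}_R(\omega,\mod R)=\ann\Ext^1_R(\cm(R),R)=\ann\Ext^{d+1}_R(\mod R,R),$$
and that $\tr\omega=\ann\Ext_R^{d+1}(\Tr\omega,R)$ if $R$ is Gorenstein on the punctured spectrum.
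They observed that the last equality fails in general, and asked what should replace it.

In this paper we remove both the hypothesis on the punctured spectrum and the Cohen--Macaulay hypothesis.
To a local ring with a dualizing complex we attach a module $W$ and an ideal $\ct(R)$, which are $\omega$ and $\tr\omega$ in the Cohen--Macaulay case.
For a complex $X$, let $X^{[a,b]}$ be its truncation to cohomological degrees $a,\dots,b$, and let $\hann X$ be its annihilator in the derived category.
The main result is the following.

\begin{thm}\label{thA}
Let $R$ be a $d$-dimensional non-Gorenstein local ring with a dualizing complex, and put $e=\dim\ng(R)$. Then
\begin{align*}
\ct(R)&=\ann\Ext_R^{>0}(W,\mod R)=\ann\Ext_R^{d+1}(\mod R,R)\\
&=\hann\RHom_R(\Tr W,R)^{[d-e+1,\,d+1]}.
\end{align*}
Consequently,
$$\prod_{i=d-e+1}^{d+1}\ann\Ext_R^i(\Tr W,R)\ \subseteq\ \ct(R)\ \subseteq\ \bigcap_{i>0}\ann\Ext_R^i(\Tr W,R).$$
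\end{thm}

The notation is fixed in Definition \ref{d1}, and the proof is given in Theorems \ref{first} and \ref{second}.
When $e=0$ the complex is a shift of $\Ext_R^{d+1}(\Tr W,R)$, so we recover the formula of \cite{DKT}.
A module of the same kind as $W$ was used by Kimura \cite[Section 2]{K}, who showed that its non-free locus and the zero set of $\ann\Ext_R^{d+1}(\mod R,R)$ both equal $\ng(R)$.
The first line of Theorem \ref{thA} is the corresponding statement for ideals.

One would like to replace the complex by its cohomology.
For a Cohen--Macaulay ring and $1\le N\le\infty$, set
$$J_N=\bigcap_{1\le i\le N}\ann\Ext_R^i(\Tr\omega,R).$$
The natural hope is that $\tr\omega=J_{d+1}$ always holds.
This is false, and the loss allowed by Theorem \ref{thA} really occurs.

\begin{thm}\label{thB}
\begin{enumerate}[\rm(1)]
\item Let $R$ be a $d$-dimensional non-Gorenstein Cohen--Macaulay local ring with a canonical module, and put $e=\dim\ng(R)$. Then $(J_{d+1})^{e+1}\subseteq\tr\omega\subseteq J_\infty$. If $R/\tr\omega$ has no embedded primes, then $\tr\omega=J_{d+1}$.
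\item For all integers $d\ge e\ge0$ and $N\ge1$, there is a complete Cohen--Macaulay local ring $R$ with $\dim R=d$, $\dim\ng(R)=e$ and $(J_N)^e\not\subseteq\tr\omega$.
\item There is a one-dimensional Cohen--Macaulay local ring with $J_\infty\ne\tr\omega$. There is a Cohen--Macaulay normal local domain for which $J_{d+1}$ is not integral over $\tr\omega$.
\end{enumerate}
\end{thm}

Put $h=\height\tr\omega$.
It is asked in \cite[Question 2.16]{DKT} whether $\tr\omega=\ann\Ext_R^{d+1}(M,R)$ for some module $M$, and whether $\tr\omega=\ann\Ext_R^{h+1}(\Tr\omega,R)$.
We settle both questions.
Here $\sann$ denotes the stable annihilator.

\begin{thm}\label{thC}
Let $R$ be as in Theorem \ref{thB}{\rm(1)}.
\begin{enumerate}[\rm(1)]
\item There is an $R$-module $M$ with $\tr\omega=\ann\Ext_R^{d+1}(M,R)$ if and only if $\sann(\syz^{d-\height\p}\omega_\p)=(\tr\omega)_\p$ for all $\p\in\Ass(R/\tr\omega)$.
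\item One has $\tr\omega=\ann\Ext_R^{h+1}(\Tr\omega,R)$ if and only if all associated primes of $R/\tr\omega$ have height $h$.
\end{enumerate}
Each of the two conditions fails for some normal domain.
\end{thm}

Finally, one may try to replace $\mod R$ by $R$ in the equality $\tr\omega=\ann\Ext_R^{>0}(\omega,\mod R)$.
In this direction, \cite[Question 4.3]{DKT} asks whether $\m\Ext_R^{>0}(\omega,R)=0$ forces $R$ to be nearly Gorenstein.
Esentepe \cite{Es} proved this for generically Gorenstein rings with radical $\tr\omega$.
Lyle and Maitra \cite{LM} gave a counterexample, a numerical semigroup ring of multiplicity five.
We show that the hypothesis does not even force a fixed power of $\m$ into $\tr\omega$.

\begin{thm}\label{thD}
For all $d\ge0$ and $l\ge1$, there is a $d$-dimensional complete Cohen--Macaulay local ring $(R,\m)$ with $\m\Ext_R^{i}(\omega,R)=0$ for all $i>0$ and $\tr\omega=\m^l\ne\m^{l-1}$.
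\end{thm}

The paper is arranged as follows.
Section 2 proves Theorem \ref{thA}, Theorem \ref{thB}(1) and the criteria in Theorem \ref{thC}.
Section 3 studies Segre products and proves Theorem \ref{thD}.
In Section 4 we obtain Theorem \ref{thB}(2) from these Segre products by a change of base.
Section 5 contains the examples which complete Theorems \ref{thB} and \ref{thC}.

\section{Annihilation of Ext over arbitrary local rings}

All rings are commutative and noetherian, and modules are finitely generated.
We write $\mod R$ for the category of $R$-modules, $\D(R)$ for the derived category, $\syz$ for the syzygy, $\Tr$ for the Auslander transpose, and $(-)^*=\Hom_R(-,R)$.

\begin{dfn}\label{d1}
Let $R$ be a ring.
\begin{enumerate}[(1)]
\item The \textit{stable annihilator} $\sann M=\ann\lend_R(M)$ of a module $M$ consists of the $a\in R$ such that $a\cdot\mathrm{id}_M$ factors through a free module.
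\item Following Apassov \cite{Ap}, $\hann X$ consists of the $a\in R$ such that $a\cdot\mathrm{id}_X=0$ in $\D(R)$. We use soft truncations, so that $X^{[a,b]}$ has cohomology $\h^i(X)$ for $a\le i\le b$ and zero otherwise.
\item Let $R$ be local of dimension $d$ with a dualizing complex $D$, and put $(-)^\dag=\RHom_R(-,D)$. We normalize $D$ so that $(R/\m)^\dag\cong R/\m$. Then $\h_j(M^\dag)=0$ unless $0\le j\le\dim M$, and $M^\dag$ is the Matlis dual of $M$ if $M$ has finite length. Let $F$ be the minimal free resolution of $D$, and set
$$W=\cok(F_{d+1}\to F_d),\qquad \ct(R)=\sann W.$$
\end{enumerate}
\end{dfn}

For $n\ge d$, the part $F_{\ge n}$ of $F$ is a shifted free resolution of $\syz^{n-d}W$.
If $R$ is Cohen--Macaulay, then $D=\omega[d]$ and $W=\omega$.
In this case $\ct(R)=\tr\omega$ and $\lend_R(\omega)\cong R/\tr\omega$, by \cite[Theorem 2.3]{DKT} and the equality $\Hom_R(\omega,\omega)=R$.

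We collect some standard facts.

\begin{lem}\label{basic}
Let $M$ be an $R$-module.
\begin{enumerate}[\rm(1)]
\item $\sann M=\sann\Tr M=\ann\Ext_R^1(M,\syz M)=\ann\Ext_R^{>0}(M,\mod R)$, and $\lend_R(M)\cong\Tor_1^R(\Tr M,M)$.
\item If $\Phi$ is a covariant or contravariant $R$-linear functor on $\mod R$ with $\Phi(R)=0$, then $a\cdot\mathrm{id}_{\Phi(M)}=0$ for all $a\in\sann M$.
\item If $X\to Y\to Z\to X[1]$ is an exact triangle, then $\hann X\cdot\hann Z\subseteq\hann Y$.
\item If $a_1,\dots,a_c\in\hann Y$, then the tensor product of $Y$ with the Koszul complex on $a_1,\dots,a_c$ is isomorphic in $\D(R)$ to $\bigoplus_iY[i]^{\oplus\binom ci}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), see \cite[Lemma 2.2]{DKT} and \cite[Lemma 3.9]{Y}, and recall that $\Tr$ is a duality of the stable category.
Assertion (2) is clear.
For (3), apply $\Hom_{\D(R)}(Y,-)$ to the triangle.
Assertion (4) follows by induction on $c$, since the cone of the zero endomorphism of $Y$ is $Y\oplus Y[1]$.
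\end{proof}

The next theorem, with $n=d$, gives the first line of Theorem \ref{thA}.
We use Krull's intersection theorem as in the proof of \cite[Theorem 2.3]{DKT}.

\begin{thm}\label{first}
Let $(R,\m)$ be a $d$-dimensional local ring with a dualizing complex, and let $n\ge d$.
The following are equivalent for $a\in R$.
\begin{enumerate}[\rm(1)]
\item $a\in\sann\syz^{n-d}W$.
\item $a\Ext_R^{n+1}(M,R)=0$ for all $R$-modules $M$.
\item $a\Ext_R^{n+1}(M,R)=0$ for all $R$-modules $M$ of finite length.
\end{enumerate}
\end{thm}

\begin{proof}
Put $W'=\syz^{n-d}W$.
We can represent $M^\dag$ by a complex in nonnegative homological degrees.
Chain maps $F\to M^\dag[n+1]$ and homotopies between them then involve only $F_{\ge n}$. Hence
$$\Ext_R^{n+1}(M,R)\cong\Hom_{\D(R)}(D,M^\dag[n+1])\cong\Hom_{\D(R)}(W',M^\dag[1]).$$

$(1)\Rightarrow(2)$: The functor $\Hom_{\D(R)}(-,M^\dag[1])$ vanishes on $R$, so Lemma \ref{basic}(2) applies.

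$(2)\Rightarrow(3)$: This is trivial.

$(3)\Rightarrow(1)$: By the display and Matlis duality, $a\Ext_R^1(W',L)=0$ for all $L$ of finite length.
Let $C=\Hom_R(F_{n+1},\syz W')$, let $c\in C$ be a cocycle, and let $C'\subseteq C$ be the submodule of coboundaries.
Taking $L=\syz W'/\m^s\syz W'$ gives $ac\in C'+\m^sC$ for every $s$, and so $ac\in C'$.
Thus $a\Ext_R^1(W',\syz W')=0$.
\end{proof}

Even the dualizing complex can be dispensed with.

\begin{cor}
For every $d$-dimensional local ring $R$, one has $\ann\Ext_R^{d+1}(\mod R,R)=R\cap\ct(\widehat R)$.
\end{cor}

\begin{proof}
Ext commutes with completion, and $R$ and $\widehat R$ have the same modules of finite length.
Apply Theorem \ref{first} to $\widehat R$.
\end{proof}

The zero set of $\ct(R)$ is $\ng(R)$, as in \cite{K}.
Indeed, if $W_\p$ is free, then $D_\p$ is perfect and $R_\p$ is Gorenstein.
If $R_\p$ is Gorenstein, then $F_\p$ is the direct sum of a contractible complex and $R_\p[j]$ with $j\le d$, so $W_\p$ is free.
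We now complete the proof of Theorem \ref{thA}.

\begin{thm}\label{second}
Let $R$, $d$, $e$ be as in Theorem \ref{thA}, and put $X=\RHom_R(\Tr W,R)$ and $T=X^{[d-e+1,d+1]}$.
Then $\h_{d+1}(T^\dag)\cong\lend_R(W)$ and $\hann T=\ct(R)$.
Moreover, the two inclusions in Theorem \ref{thA} hold.
\end{thm}

\begin{proof}
For $1\le a\le b\le\infty$, the functor $\RHom_R(-,R)^{[a,b]}$ vanishes on $R$.
By Lemma \ref{basic}(1) and (2), $\ct(R)$ is contained in $\hann T$ and annihilates $\h^i(X)$ for all $i>0$.
In particular, $\dim\h^i(X)\le e$ for $i>0$.

Since $D$ has finite injective dimension, $X^\dag\cong\Tr W\lten_RD$. Therefore
$$\h_{d+1}(X^\dag)\cong\h_{d+1}(\Tr W\otimes_RF)\cong\Tor_1^R(\Tr W,W)\cong\lend_R(W).$$
The complex $(X^{[d+2,\infty]})^\dag$ has homology only in degrees at least $d+2$.
Hence $\h_{d+1}(X^\dag)\cong\h_{d+1}((X^{[0,d+1]})^\dag)$.

For $0\le i\le d-e$, the complex $(\h^i(X)[-i])^\dag$ has homology only in degrees at most $i+\dim\h^i(X)\le d$.
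So $(X^{[0,d-e]})^\dag$ has no homology in degrees above $d$.
The exact triangle
$$T^\dag\to(X^{[0,d+1]})^\dag\to(X^{[0,d-e]})^\dag\to T^\dag[1]$$
now gives $\h_{d+1}(T^\dag)\cong\lend_R(W)$.
It follows that $\hann T\subseteq\ann\lend_R(W)=\ct(R)$.
Finally, the product of the annihilators of the cohomology modules of $T$ lies in $\hann T$ by Lemma \ref{basic}(3).
\end{proof}

For the rest of the paper $R$ is Cohen--Macaulay with a canonical module $\omega$, and we write
$$E^i=\Ext_R^i(\Tr\omega,R).$$
Recall from \cite{ABr} that $E^1$ and $E^2$ are the kernel and cokernel of $\omega\to\omega^{**}$, and that $E^{j+2}\cong\Ext_R^j(\omega^*,R)$ for $j\ge1$.

\begin{proof}[Proof of Theorem \ref{thB}{\rm(1)}]
The inclusions follow from Theorem \ref{thA}.
Let $\p$ be a minimal prime of $\tr\omega$.
The case $e=0$ of Theorem \ref{thA}, applied to $R_\p$, gives $(J_{d+1})_\p\subseteq(\ann E^{\height\p+1})_\p=(\tr\omega)_\p$.
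If these are all the associated primes of $R/\tr\omega$, then $J_{d+1}=\tr\omega$.
\end{proof}

The following proposition implies the criterion in Theorem \ref{thC}(2).
It sharpens \cite[Remark 2.17(2)]{DKT}, where the unmixed parts of the two ideals are compared.

\begin{prop}\label{low}
Assume $R$ is not Gorenstein, and put $h=\height\tr\omega$.
Then $E^i=0$ for $1\le i\le h$, and $E^{h+1}\cong\Ext_R^h(R/\tr\omega,\omega)$.
The ideal $\ann E^{h+1}$ is the intersection of the primary components of $\tr\omega$ of height $h$.
\end{prop}

\begin{proof}
Since $R\cong\RHom_R(\omega,\omega)$, there is a spectral sequence
\begin{equation}\label{ss}
\Ext_R^a(\Tor_j^R(\Tr\omega,\omega),\omega)\Longrightarrow E^{a+j}.
\end{equation}
Applying $\Hom_R(-,\omega)$ to a free presentation of $\omega$ shows that $\Tr\omega\otimes_R\omega\cong\Hom_R(\syz^2\omega,\omega)$, which is maximal Cohen--Macaulay.
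So the terms with $j=0$ and $a>0$ vanish.
The terms with $j>0$ and $a<h$ also vanish, because $\tr\omega$ annihilates $\Tor_j^R(\Tr\omega,\omega)$.
As $\Tor_1^R(\Tr\omega,\omega)\cong R/\tr\omega$, the first two assertions follow.

For a regular sequence $\underline x$ of length $h$ in $\tr\omega$, we have $E^{h+1}\cong\Hom_R(R/\tr\omega,\omega/\underline x\omega)$.
The associated primes of this module are the primes $\p\supseteq\tr\omega$ of height $h$.
At such a prime its annihilator is $(\tr\omega)_\p$, by Matlis duality.
\end{proof}

\begin{proof}[Proof of the criterion in Theorem \ref{thC}{\rm(1)}]
Put $I_M=\ann\Ext_R^{d+1}(M,R)$, an ideal containing $\tr\omega$.
Every $R_\p$-module is the localization of an $R$-module, so Theorem \ref{first} for $R_\p$ gives
$$(\tr\omega)_\p\subseteq\bigcap_M(I_M)_\p=\sann(\syz^{d-\height\p}\omega_\p).$$
This proves necessity.

Conversely, suppose that equality holds for each $\p\in\Ass(R/\tr\omega)$.
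The socle of $(R/\tr\omega)_\p$ has finite length, and $I_{M\oplus M'}=I_M\cap I_{M'}$.
Hence there is a single module $M$ such that $(I_M/\tr\omega)_\p$ meets this socle trivially for each of the finitely many $\p$.
Then $I_M/\tr\omega$ has no associated prime, and so it is zero.
\end{proof}

\section{Annihilators of $\Ext^i_R(\omega,R)$ for Segre products}\label{segre}

Let $k$ be a field, let $2\le p<q$, and put $\Lambda=k[u_1,\dots,u_p,w_1,\dots,w_q]$.
The \textit{degree} of a monomial means its degree in the $w_j$, and its \textit{weight} is its degree in the $u_i$ minus its degree in the $w_j$.
Let $M_a$ be the part of $\Lambda$ of weight $a$.
The Segre product $S=M_0$ is a standard graded ring, with graded maximal ideal $\m$.
Put $n=p+q-1$ and $l=q-p$.

We use the following known facts; see \cite[Chapter 4]{GW}.
The ring $S$ is a Cohen--Macaulay normal domain of dimension $n$ with canonical module $\omega_S=M_l$.
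The module $M_a$ is locally free away from $\m$, its dual is $M_{-a}$, and it is maximal Cohen--Macaulay if and only if $-p<a<q$.
In particular $\tr\omega_S=M_lM_{-l}=\m^l$, as computed in \cite{HHS}.

\begin{lem}\label{lin}
Fix $b\ge0$, and for $a\in\mathbb Z$ let $C_a$ be the cone of the multiplication map $M_a\lten_SM_b\to M_{a+b}$.
Then $\h_j(C_a)$ vanishes in degrees at least $j+\max\{0,-a\}$.
\end{lem}

\begin{proof}
We use induction on $j$, for all $a$ at once.
The case $j<0$ is trivial, and $C_0=0$.

Let $a>0$ and $c\ge0$.
Take the part of weight $a+c$ in the linear $\Lambda$-free resolution of $(u_1,\dots,u_p)^a$.
This gives a finite exact sequence
\begin{equation}\label{res}
\cdots\to M_{c-2}^{\oplus\beta_2}\to M_{c-1}^{\oplus\beta_1}\to M_c^{\oplus\beta_0}\to M_{a+c}\to0.
\end{equation}
Multiplication by $M_b$ maps the sequence for $c=0$ to the sequence for $c=b$.
Hence $C_a$ is an iterated extension of copies of $C_{-i}[i]$ with $i\ge1$.
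By induction, $\h_{j-i}(C_{-i})$ vanishes in degrees at least $j$, and so does $\h_j(C_a)$.

Similarly, the linear resolution of $(w_1,\dots,w_q)^a$ gives a resolution of $(M_{c-a})_{\ge a}$ whose $i$-th term is a direct sum of copies of $M_{c+i}(-a-i)$.
Note that $(M_{-a})_{\ge a}=M_{-a}$.
Hence $C_{-a}$ is an iterated extension of copies of $C_i(-a-i)[i]$ with $i\ge1$ and of the module $M_{b-a}/(M_{b-a})_{\ge a}$.
By induction, the $j$-th homology of each of these vanishes in degrees at least $j+a$.
\end{proof}

\begin{prop}\label{segext}
\begin{enumerate}[\rm(1)]
\item If $l<p$, then $\Ext_S^j(\omega_S,S)$ is zero for $0<j<n$, and is annihilated by $\m$ for all $j>0$.
\item The multiplication map $M_{-1}\otimes_SM_1\to S$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply Lemma \ref{lin} with $a=b=l$.
The kernel $\Theta$ of the surjection $M_l\otimes_SM_l\to M_{2l}$ is $\h_1(C_l)$, so it lives in degree $0$.
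For $j\ge1$, the module $\Tor_j^S(M_l,M_l)=\h_{j+1}(C_l)$ vanishes in degrees above $j$.
It also vanishes in degrees below $j$, since $M_l$ is generated in degree $0$.
Thus all of these modules are annihilated by $\m$.

As $2l<q$, the module $M_{2l}$ is maximal Cohen--Macaulay.
So $\Ext_S^a(M_l\otimes_SM_l,\omega_S)\cong\Ext_S^a(\Theta,\omega_S)$ for $a>0$.
In the spectral sequence
$$\Ext_S^a(\Tor_j^S(\omega_S,\omega_S),\omega_S)\Longrightarrow\Ext_S^{a+j}(\omega_S,S),$$
the nonzero terms of positive total degree therefore all have $a=n$, and they are annihilated by $\m$.

(2) By Lemma \ref{lin} with $a=-1$ and $b=1$, the kernel lives in degrees at most $1$.
The module $M_{-1}\otimes_SM_1$ starts in degree $1$, where it has the basis $w_j\otimes u_i$ and the map is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}]
Choose $p>l$ and $q=p+l$ with $n\ge d$, and replace $S$ by its completion.
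Take a regular sequence $x_1,\dots,x_{n-d}$ in $\tr\omega_S=\m^l$, and put $R=S/(x_1^2,\dots,x_{n-d}^2)$.
By \cite[Theorem 3.6(1)]{DKT}, the canonical trace specializes modulo the squares of a regular sequence which it contains.
So $\tr\omega_R=\m^lR$, and this is different from $\m^{l-1}R$.

Let $Y=\RHom_S(\omega_S,S)^{[1,\infty]}$, and let $\mathrm K$ be the Koszul complex on the $x_i^2$.
Then $\RHom_R(\omega_R,R)\cong\RHom_S(\omega_S,S)\otimes_S\mathrm K$.
The complex $\omega_S^*\otimes_S\mathrm K$ has no cohomology in positive degrees, so $\Ext_R^i(\omega_R,R)\cong\h^i(Y\otimes_S\mathrm K)$ for $i>0$.
By Lemma \ref{basic}(2) and (4), $Y\otimes_S\mathrm K$ is a direct sum of shifts of $Y$.
Its cohomology is annihilated by $\m$ by Proposition \ref{segext}(1).
\end{proof}

\section{Optimality of the exponent}

In this section we prove Theorem \ref{thB}(2).
Fix $d\ge e\ge0$ and $N\ge1$, and put $h=d-e$.
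Let
$$B=k[\![y_1,\dots,y_h,\,z,\,t_1,\dots,t_e,\,x_{ij}]\!]/(z^2,x_{ij}^2),\qquad 1\le i\le e,\quad 1\le j\le N.$$
This is a Gorenstein local ring of dimension $d$.
Put $\n_i=(x_{i1},\dots,x_{iN})$ and $\sigma_i=x_{i1}\cdots x_{iN}$.
Then $0:_B\n_i=\sigma_iB\cong B/\n_i$.

Let $S$ be the completion of the Segre product of Section \ref{segre}, with $q=p+1$ and $n=2p\ge h+1+eN$.
Write $K=\omega_S$ and $L_0=\Hom_S(K,S)$.
Both are maximal Cohen--Macaulay, and $\tr K=\m_S$.
Choose a Noether normalization $P=k[\![\kappa_1,\dots,\kappa_n]\!]\subseteq S$.
Then $S$, $K$ and $L_0$ are free over $P$.
Make $B$ a $P$-algebra by sending $\kappa_1,\dots,\kappa_n$ to
$$y_1,\dots,y_h,\quad z,\quad t_ix_{ij}\ \ (\text{all }i,j),\quad 0,\dots,0.$$
Our ring is
$$R=S\otimes_PB.$$
It is finite and free over $B$, and $R/\m_BR=S/(\underline\kappa)$ is local.
So $R$ is a complete Cohen--Macaulay local ring of dimension $d$, with canonical module $\omega=\Hom_B(R,B)\cong K\otimes_PB$.
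Put $L=L_0\otimes_PB$.

We prepare two lemmas on the Koszul cohomology $\h^j(\underline\kappa;-)$.

\begin{lem}\label{formal}
Let $Y$ be a complex of $P$-modules with $(\underline\kappa)\subseteq\hann Y$ and $\h^j(Y)=0$ for $j<n+c$.
Then $\h^i(Y\lten_PV)$ is, naturally in $V$, a direct sum of copies of the modules $\h^{i-j}(\underline\kappa;V)$ with $j\ge c$.
\end{lem}

\begin{proof}
By Lemma \ref{basic}(4), $Y$ is a direct summand of $Z=Y\lten_Pk$.
The complex $Z$ is a complex of $k$-vector spaces, so it is isomorphic to $\h(Z)$ with zero differential.
The inclusion $\h(Y)\to\h(Z)$ followed by the retraction $Z\to Y$ is an isomorphism in $\D(P)$.
Thus $Y$ is a direct sum of copies of $k[-n-j]$ with $j\ge c$.
Finally, $k[-n]\lten_PV$ is the cohomological Koszul complex of $V$.
\end{proof}

\begin{lem}\label{kos}
The map $\h^j(\underline\kappa;B)\to\h^j(\underline\kappa;B/\n_i)$ is zero for $j<N$.
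The map $\h^0(\underline\kappa;B)\to\h^0(\underline\kappa;B/zB)$ is also zero.
\end{lem}

\begin{proof}
The second assertion holds because $0:_B(\underline\kappa)\subseteq0:_Bz=zB$.

For the first, flatness of completion allows us to use polynomials instead of power series.
The Koszul complex is then the tensor product over $k$ of the Koszul complex on $t_ix_{i1},\dots,t_ix_{iN}$ over $k[t_i,x_{i1},\dots,x_{iN}]/(x_{ij}^2)$ with the one on the remaining elements.
By the K\"unneth formula, it suffices to show that a cocycle $c$ of degree less than $N$ in the first factor has coefficients in $\n_i$.
Let $\varepsilon_1,\dots,\varepsilon_N$ be the exterior basis, and let $c_0$ be the part of $c$ not involving the $x_{ij}$.
The part of the coboundary of $c$ which is linear in the $x_{ij}$ is $t_i\sum_jx_{ij}\,\varepsilon_j\wedge c_0$.
So $\varepsilon_j\wedge c_0=0$ for all $j$, which forces $c_0=0$ in degrees less than $N$.
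\end{proof}

We first describe $\omega^*=\Hom_S(K,R)$.

\begin{lem}\label{dual}
For each $B$-module $V$, the natural map $L_0\otimes_PV\to\Hom_S(K,S\otimes_PV)$ is injective.
In particular, $L\subseteq\omega^*$.
If $\n$ is one of the ideals $zB,\n_1,\dots,\n_e$, then each $f\in\omega^*$ is congruent modulo $\n R$ to a map $g\in L$, which is unique modulo $\n L$.
\end{lem}

\begin{proof}
Let $Y=\RHom_S(K,S)^{[1,\infty]}$.
By Lemma \ref{basic}(2) and Proposition \ref{segext}(1), Lemma \ref{formal} applies to $Y$ with $c=0$.
Thus $\h^{-1}(Y\lten_PV)=0$, and $\h^0(Y\lten_PV)$ is a direct sum of copies of $\h^0(\underline\kappa;V)$.

Since $P$ is regular, any complex of free $P$-modules computes the derived tensor product.
We apply this to the $S$-dual of a free resolution of $K$.
The triangle $L_0\to\RHom_S(K,S)\to Y$ then gives an exact sequence
$$0\to L_0\otimes_PV\to\Hom_S(K,S\otimes_PV)\to\h^0(Y\lten_PV),$$
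natural in $V$.
By Lemma \ref{kos}, the map $B\to B/\n$ induces zero on the last term.
So the reduction of $f$ lies in $L_0\otimes_PB/\n=L/\n L$.
\end{proof}

The values of the maps in $L$ generate $\m_SR$, and $z\in\m_SR$.
Lemma \ref{dual} with $\n=zB$ therefore gives $\tr\omega=\m_SR$. Hence
\begin{equation}\label{quot}
R/\tr\omega\cong B/\underline\kappa B\cong k[\![t_1,\dots,t_e,x_{ij}]\!]/(x_{ij}^2,\,t_ix_{ij}).
\end{equation}

\begin{prop}\label{kill}
Each $\sigma_i$ annihilates $E^1,\dots,E^N$.
\end{prop}

\begin{proof}
Fix $i$, and write $\sigma=\sigma_i$ and $\n=\n_i$.
Let $F_1\to F_0$ be a free presentation of $K$, and let $Q$ be a free resolution of $L_0$, both over $S$.
The complex
$$G=(F_1\to F_0\to Q_0^*\to Q_1^*\to\cdots),$$
starting in cohomological degree $0$, represents $\RHom_S(\Tr K,S)$.
For a $B$-module $V$, the modules $\h^1(G\otimes_PV)$ and $\h^2(G\otimes_PV)$ are the kernel and cokernel of
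$$K\otimes_PV\to\Hom_S(L_0,S\otimes_PV),$$
and $\h^{j+2}(G\otimes_PV)=\h^j(Q^*\otimes_PV)$ for $j\ge1$.

The module $\h^0(G)=\syz^2K$ is free over $P$.
So $\h^m(G\otimes_PV)\cong\h^m(G^{[1,\infty]}\lten_PV)$ for $m\ge1$.
By Lemma \ref{basic}(1), (2) and Proposition \ref{low}, Lemma \ref{formal} applies to $G^{[1,\infty]}$ with $c=1$.
Together with Lemma \ref{kos}, this shows that
\begin{equation}\label{zero}
\h^m(G\otimes_PB)\to\h^m(G\otimes_PB/\n)\ \text{ is zero for }1\le m\le N.
\end{equation}
We treat $E^m$ in three cases.

\textit{Case $m=1$.}
An element of $E^1\subseteq\omega$ is killed by all maps in $L$, so it lies in $\h^1(G\otimes_PB)$.
By \eqref{zero} it lies in $\n\omega$, which $\sigma$ annihilates.

\textit{Case $m=2$.}
Let $\theta\in\omega^{**}$.
By \eqref{zero}, there is $\xi\in\omega$ with $\theta(g)\equiv g(\xi)$ modulo $\n R$ for all $g\in L$.
Given $f\in\omega^*$, choose $g\in L$ as in Lemma \ref{dual}.
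Then $\sigma f=\sigma g$, and
$$\sigma\theta(f)=\sigma\theta(g)=\sigma g(\xi)=f(\sigma\xi).$$
So $\sigma\theta$ is the image of $\sigma\xi$.

\textit{Case $m=j+2$ with $j\ge1$.}
By Lemma \ref{dual}, multiplication by $\sigma$ on $\omega^*$ factors as
$$\omega^*\to L/\n L\xrightarrow{\ \sigma\ }L\subseteq\omega^*.$$
It suffices to show that the middle map induces zero on $\Ext_R^j(-,R)$.
The complex $Q\otimes_PB$ is an $R$-free resolution of $L$, and $Q\otimes_PB/\n$ is a resolution of $L/\n L$ by free $R/\n R$-modules.
We have $\Ext_R^{>0}(R/\n R,R)=\Ext_B^{>0}(B/\n,R)=0$, because $R$ is free over the Gorenstein ring $B$ and $B/\n$ is maximal Cohen--Macaulay.
So both resolutions compute $\Ext_R(-,R)$.
The $B$-dual of $\sigma\colon B/\n\to B$ is the natural surjection $B\to B/\n$.
Therefore $\Ext_R^j(L,R)\to\Ext_R^j(L/\n L,R)$ is identified with $\h^j(Q^*\otimes_PB)\to\h^j(Q^*\otimes_PB/\n)$, which is zero by \eqref{zero}.
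\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}{\rm(2)}]
By \eqref{quot}, $\ng(R)$ has dimension $e$ and $\sigma_1\cdots\sigma_e\notin\tr\omega$.
By Proposition \ref{kill}, $\sigma_1\cdots\sigma_e\in(J_N)^e$.
\end{proof}

\section{Examples}

We begin with rings for which no module $M$ satisfies $\tr\omega=\ann\Ext_R^{d+1}(M,R)$.

\begin{ex}
(1) Let $R=k[\![x,y,z]\!]/(x,y)^3$ and $\p=(x,y)$.
Then $d=1$, and $\tr\omega=\p^2$ by \cite[Remark 2.17(3)]{DKT}.
The ring $A=R_\p$ has length $6$, and the Hilbert--Burch matrix gives a minimal presentation $A^{\oplus4}\to A^{\oplus3}$ of $\omega_\p$.
So $\syz\omega_\p$ has four generators, has length $12$, and is annihilated by $\p^2$.
It follows that $\syz\omega_\p\cong(A/\p^2A)^{\oplus4}$.
Since $\p\cdot\p^2=0$, the stable annihilator of this module contains $\p A$.
The condition in Theorem \ref{thC}(1) fails.

(2) Let $S$ be the Segre product with $p=2$ and $q=l+2$, where $l\ge2$.
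By \eqref{res}, $\syz\omega_S\cong M_{-1}^{\oplus l}$.
Multiplication by $u_iw_j$ on $M_{-1}$ factors as $M_{-1}\xrightarrow{u_i}S\xrightarrow{w_j}M_{-1}$, so $\m\subseteq\sann\syz\omega_S$.
Let $R=\widehat S[\![z]\!]$, which is a normal domain, and let $\p=\m R$.
Then $\height\p=d-1$ and $\tr\omega=\p^l$, whereas $\sann\syz\omega_\p\supseteq\p R_\p$.
Again the condition fails.
\end{ex}

The next example proves the second half of Theorem \ref{thB}(3) and completes Theorem \ref{thC}.

\begin{ex}
Give $\Lambda=k[u_1,u_2,w_1,w_2,w_3,s_+,s_-]$ the $\mathbb Z^2$-grading
$$|u_i|=(1,0),\quad|w_1|=(-1,-1),\quad|w_2|=|w_3|=(-1,1),\quad|s_\pm|=(0,\pm1).$$
Then $R=\Lambda_{(0,0)}$ is a normal affine semigroup ring of dimension $d=5$, and so it is Cohen--Macaulay.
It is generated by
$$t=s_+s_-,\qquad v_i=u_iw_1s_+,\qquad r_{ij}=u_iw_js_-,\qquad u_iu_{i'}w_1w_j\qquad(j=2,3).$$
Let $\m$ be the ideal generated by all of these, and let $\p$ be the prime ideal generated by all except $t$.
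We compute in $R$; the conclusions pass to the local ring $R_\m$.

By \cite[Theorem 6.3.5]{BH}, $\omega$ is spanned by the monomials of $R$ divisible by all seven variables.
Hence $\omega\cong\Lambda_{(1,-1)}$.
This module contains $u_is_-$ and $u_iu_{i'}w_1$, which have no common factor, so $\omega^*\cong\Lambda_{(-1,1)}$.
The latter contains $w_2$, $w_3$ and $w_1s_+^2$.
Multiplying, we see that $\tr\omega$ contains all $r_{ij}$, $u_iu_{i'}w_1w_j$, $tv_i$ and $v_iv_{i'}$.
Every monomial in $\Lambda_{(1,-1)}$ involves some $u_i$. Thus
$$\m\p\subseteq\tr\omega\subseteq\p.$$
Consider the homomorphism $R\to k[v_1]$ which sends $u_2,w_2,w_3,s_-$ to zero.
A monomial of $\Lambda_{(1,-1)}$ in $u_1,w_1,s_+$ is divisible by $u_1^2$, so $\tr\omega$ maps into $(v_1^2)$.
Therefore $v_1$ is not integral over $\tr\omega$.
In particular $\tr\omega\ne\p$, and $\m$ is an embedded prime of $\tr\omega$.
So the condition in Theorem \ref{thC}(2) fails.

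We claim that $J_6=\p$.
By Proposition \ref{low}, $E^1=\dots=E^4=0$ and $\ann E^5=\p$.
The module $\Tor_2^R(\Tr\omega,\omega)$ is the kernel of $\omega^*\otimes_R\omega\to\Hom_R(\omega,\omega)$ \cite{ABr}, and it is supported in $\ng(R)=\mathrm V(\p)$.
The ring $R[1/t]$ is a Laurent polynomial ring in $t$ over the Segre product $k[v_i,r_{ij}]$, for which $(p,q)=(2,3)$.
By Proposition \ref{segext}(2) the kernel vanishes after inverting $t$, so it has finite length.
The spectral sequence \eqref{ss} now shows that $E^6$ is a subquotient of
$$\Ext_R^5(R/\tr\omega,\omega)\cong\Ext_R^5(\p/\tr\omega,\omega),$$
where we have used that $R/\p=k[t]$.
This module is annihilated by $\m$, which proves the claim.
Hence $v_1\in J_{d+1}$.
\end{ex}

The last example shows that using all the modules $E^i$ does not help.
It is a degeneration of a Teter ring \cite{Te}, that is, of an artinian Gorenstein ring modulo its socle.

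\begin{ex}\label{teter}
Let $A=k[\![t]\!]$ and $G=A[x,y,z]/(xz-y^2,\,yz-x^2,\,z^2)$.
The ring $G$ has the $A$-basis $1,x,y,z,x^2,xy,y^2,xyz$.
We have $x^3=y^3=xyz$, and the other cubic monomials vanish.
Let $R$ be the $A$-subalgebra of $(G/(xyz))[1/t]$ generated by $x,y,z$ and $w=xy/t$.
It has the $A$-basis $1,x,y,z,x^2,y^2,w$, so it is a one-dimensional Cohen--Macaulay local ring.
Put $\s=Ax^2+Ay^2+Aw$ and $\n=Ax+Ay+Az+\s$.
Then $0:_R\s=\n$.

The ideal $(x,y,tz)G$ has the $A$-basis $x,y,tz,x^2,xy,y^2,xyz$, and it is an $R$-module.
The coefficient of $xyz$ gives a perfect pairing of this module with $R$, so it is the canonical module $\omega$.
Let $\varphi\colon\omega\to R$ be reduction modulo $xyz$.
Let $U\subseteq\omega^*$ consist of the maps with image in $\s$.
Since $\omega/\n\omega$ is $A$-free on $x,y,tz$, evaluation at these elements identifies $U$ with $\s^{\oplus3}$.

The values $\alpha,\beta,\gamma$ of any $f\in\omega^*$ at $x,y,tz$ satisfy
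$$y\alpha=x\beta,\qquad x\alpha=z\beta,\qquad y\beta=z\alpha,\qquad x\gamma=ty\beta,\qquad z\gamma=0.$$
Comparing coefficients gives $(\alpha,\beta,\gamma)\equiv\lambda(x,y,tz)$ modulo $\s$, for some $\lambda\in A$.
Thus $\omega^*=A\varphi\oplus U$ and $\tr\omega=(x,y,tz)+\s$.
In particular, $z\notin\tr\omega$.

The elements
$$x\varphi=(x^2,tw,ty^2),\qquad y\varphi=(tw,y^2,tx^2),\qquad z\varphi=(y^2,x^2,0)$$
of $U$ are linearly independent modulo $t$, so their span has an $A$-complement $U'$ in $U$.
Hence $\omega^*=R\varphi\oplus U'$ as an $R$-module, where $R\varphi\cong R/\s$ and $\n U'=0$.
As $z\s=0$, we get $z\in\sann\omega^*$, and so $zE^i=0$ for $i\ge3$.
Also $zE^1=0$, because $E^1\subseteq\ker\varphi=Axyz$.

Finally, let $\theta\in\omega^{**}$.
Then $\theta(\varphi)\in0:_R\s=\n$.
So $z\theta(\varphi)=\varphi(\xi)$ for some $\xi\in Ax^2+Ay^2\subseteq\n\omega$.
Both $z\theta$ and evaluation at $\xi$ vanish on $U'$, so they coincide.
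Thus $zE^2=0$.
We conclude that $z\in J_\infty\setminus\tr\omega$, which completes the proof of Theorem \ref{thB}.
\end{ex}

The rings in Theorem \ref{thB}(2) depend on $N$, and Example \ref{teter} deals with $N=\infty$ only when $e=1$.
We have not been able to decide the following.

\begin{ques}
Let $e\ge2$.
Is there a Cohen--Macaulay local ring $R$ with a canonical module such that $\dim\ng(R)=e$ and $(J_\infty)^e\not\subseteq\tr\omega$?
\end{ques}

\end{document}
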